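\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem*{Example}{Example}
\newtheorem{Definition}{Definition}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title{A criterion for mild mixing of special flows under piecewise constant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the mildly mixing flows among the weakly mixing special flows under piecewise constant functions over rotations with bounded partial quotients. The criterion is an explicit condition on the discontinuities, and the flow is rigid when it fails. It extends to almost every rotation, provided that finitely many ratios formed from the jumps avoid a set of Hausdorff dimension zero. In particular, almost every rotation carries a mildly mixing flow under a function with three values. Liouville rotations carry no mildly mixing flow under any piecewise constant function. For commensurable jumps we classify the mildly mixing flows over all irrational rotations.
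\end{abstract}

\section{Introduction}
A probability--preserving flow is mildly mixing if it has no non--trivial rigid factor (see \cite{Fu-We,Sch-Wa}). This property lies between weak mixing and mixing.

This paper aims to decide when a special flow $T^f$ over an irrational rotation $Tx=x+\alpha$ and under a piecewise constant function $f$ is mildly mixing. By Kochergin's theorem \cite{Ko}, such a flow is never mixing. Fr\k{a}czek and Lema\'nczyk \cite{Fr-Le} established mild mixing for piecewise absolutely continuous roofs whose jumps have non--zero sum, and Kanigowski \cite{Ka1,Ka2} extended this to further roofs of bounded variation. Piecewise constant roofs were treated by Fr\k{a}czek, Lema\'nczyk and Lesigne \cite{FLL}, whose theorem was applied to translation flows in \cite{Fr}. For interval exchanges, mild mixing was obtained under linear recurrence by Ferenczi, Holton and Zamboni \cite{FHZ} (three intervals) and by Robertson \cite{Ro} (permutations of type W). All these results have a bounded type hypothesis.

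Throughout, $\alpha=[0;a_1,a_2,\ldots]$ has denominators $(q_n)$. The function $f:\T\to\R$ is positive, right--continuous and piecewise constant, with discontinuities $\xi_1,\ldots,\xi_p$, $p\geq2$. Its jumps $d_i=f(\xi_i-)-f(\xi_i)$ add up to zero. The theorem of \cite{FLL} gives mild mixing when $(a_n)$ is bounded and two conditions hold. Condition (P1) asks that every non--trivial integer relation between the $d_i$ involve two discontinuities whose difference is in $(\Q+\Q\alpha)\setminus(\Z+\Z\alpha)$. Condition (P2) asks that $\int f\notin\sum_i(\xi_i+\Q+\Q\alpha)d_i$.

Our conditions concern the weak$^*$ limits of the signed measures
\[\nu_n=\sum_{i=1}^pd_i\,\delta_{(q_n\xi_i,\,q_{n-1}\xi_i)}\ \text{ on }\T^2,\qquad
\bar\nu_n=\sum_{i=1}^pd_i\,\delta_{q_n\xi_i}\ \text{ on }\T.\]
\begin{description}
\item[(Q1)] No subsequence of $(\nu_n)$ converges to the zero measure.
\item[(Q2)] If $(\bar\nu_n)$ converges along a subsequence on which $a_{n+1}\to\infty$, then the limit has two atoms whose masses have an irrational ratio.
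\end{description}
Condition (Q2) is void when $(a_n)$ is bounded. Let $\Theta(f)$ be the finite set of ratios $\sum_{i\in I}d_i\big/\sum_{i\in J}d_i$, where $I,J\subset\{1,\ldots,p\}$ and the denominator is non--zero. Let $\cd$ be the set of irrationals satisfying
\begin{equation}\label{classD}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{k\leq n,\ a_k\geq K}\log a_k=0.
\end{equation}
It contains all numbers with bounded partial quotients. It has full Lebesgue measure by the ergodic theorem for the Gauss map, since $\log a_1$ is integrable.

Here is our main result. It is proved in Section~\ref{secmm}.

\begin{Th}\label{main}
For each $\alpha\in\cd$ there is a set $E_\alpha\subset\R\setminus\Q$ of Hausdorff dimension zero, which is empty if $\alpha$ has bounded partial quotients, such that for every $f$ with $\Theta(f)\cap E_\alpha=\emptyset$ the following are equivalent:
\begin{itemize}
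\item[(a)] $T^f$ is mildly mixing;
\item[(b)] $T^f$ is weakly mixing and is not rigid;
\item[(c)] $T^f$ is weakly mixing and $f$ satisfies (Q1) and (Q2).
\end{itemize}
If $\alpha$ has unbounded partial quotients, weak mixing may be omitted from (c).
\end{Th}

For bounded partial quotients the theorem thus applies to every $f$. It contains the theorem of \cite{FLL} (see Remark~\ref{P1}). The necessity of (Q1) and (Q2) holds without restriction.

\begin{Th}\label{rigid}
Let $\alpha$ be any irrational. If (Q1) fails, or (Q2) fails, or $\limsup q_{n+1}/q_n^{\,p}=\infty$, then $T^f$ is rigid. In particular, $T^f$ is always rigid when $\alpha$ is a Liouville number.
\end{Th}

\begin{Cor}\label{comm}
Let $\alpha$ be any irrational and suppose that all the jumps of $f$ lie in $\gamma\Z$ for some $\gamma>0$. Then $T^f$ is mildly mixing if and only if $\alpha$ has bounded partial quotients, (Q1) holds and $f(0)/\gamma\notin\Q+\Q\alpha$.
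\end{Cor}

\begin{Example}
Take $f=a+b\chi_{[0,\xi)}$ with $a,b>0$ and $0<\xi<1$. Then $T^f$ is mildly mixing exactly when
\[\sup_n a_n<\infty,\qquad\liminf_{n\to\infty}\big(\|q_n\xi\|+\|q_{n-1}\xi\|\big)>0,\qquad a/b\notin\Q+\Q\alpha.\]
The admissible $\xi$ form a set of Hausdorff dimension one (Lemma~\ref{cantor}), whereas (P1) allows only countably many.
\end{Example}

The argument of \cite{FLL} uses Ratner's property and joinings. Ours uses neither. We compare nearby orbits directly at a rigidity time of a factor, as in \cite{Ro} and in the last section of \cite{FLL}. We make this comparison at many scales, and find that rigidity times are confined to a very sparse set of integers, after rescaling. With bounded partial quotients there are no such times at all. In general, one rigidity sequence produces two others whose ratio is a fixed irrational element of $\Theta(f)$, and sparseness forces this ratio into $E_\alpha$.

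Some other ingredients have precedents. Clusters of discontinuities were used by Conze and Pi\k{e}kniewska \cite{Co-Pi} to find essential values. The quantities $\|q_n\xi\|$ govern the eigenvalue problem studied by Guenais and Parreau \cite{Gu-Pa}. Theorem~\ref{rigid} has counterparts for three--interval exchanges, which are rigid unless they are linearly recurrent \cite{FHZ}, and for the finite extensions of rotations considered by Ferenczi and Hubert \cite{Fe-Hu}, which are rigid whenever $(a_n)$ is unbounded.

In contrast with those two results, Section~\ref{secex} exhibits mildly mixing flows over almost every rotation. To our knowledge they are the first ones with a piecewise constant roof and unbounded partial quotients. There we also show that an exceptional set is unavoidable for (c)$\Rightarrow$(a). We do not know whether (b)$\Rightarrow$(a) holds for all $\alpha$ and all $f$.

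\section{Basic definitions and notation}
We write $\T=\R/\Z$, $\lambda$ for Lebesgue measure, $\|x\|$ for the distance from $x$ to $\Z$, and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Put $c=\int f\,d\lambda$.

\subsection{Special flows and rigid sequences}
For a function $F$ on $\T$, the sums $F^{(m)}$, $m\in\Z$, are defined by $F^{(0)}=0$ and $F^{(m+1)}(x)=F^{(m)}(x)+F(x+m\alpha)$. Expanding $F^{(m+q)}$ in two ways gives
\begin{equation}\label{commute}
F^{(m)}(x+q\alpha)-F^{(m)}(x)=F^{(q)}(x+m\alpha)-F^{(q)}(x).
\end{equation}
For $t\in\R$ let $m(t,x)$ be the integer $m$ with $f^{(m)}(x)\leq t<f^{(m+1)}(x)$. The special flow acts on $\{(x,s):0\leq s<f(x)\}$, with normalized area $\mu$, by
\[T^f_t(x,s)=\big(x+m\alpha,\ s+t-f^{(m)}(x)\big),\qquad m=m(s+t,x).\]

For a Borel set $A$ put $\Delta_A(t)=\mu(A\triangle T^f_{-t}A)$. This function is continuous, even and subadditive. A real sequence $(t_n)$ is {\em $A$--rigid} if $\Delta_A(t_n)\to0$. Sums and differences of $A$--rigid sequences are $A$--rigid. The flow is {\em rigid} if some sequence $t_n\to\infty$ is $A$--rigid for all $A$. It is mildly mixing if and only if no $A$ with $0<\mu(A)<1$ has an $A$--rigid sequence tending to infinity \cite{Fu-We,Sch-Wa}.

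We call $A$ {\em aperiodic} if $\Delta_A(\rho)>0$ for all $\rho\neq0$. In a weakly mixing flow each $T^f_\rho$, $\rho\neq0$, is ergodic, so every $A$ with $0<\mu(A)<1$ is aperiodic.

We encode $A$ by a map on the circle. Let $Y=L^1(\R,e^{-|s|}ds)$ and $S_ty=y(\cdot+t)$. Then $(S_t)$ is a strongly continuous group and $\|S_ty\|_Y\leq e^{|t|}\|y\|_Y$. Define $u=u_A:\T\to Y$ by $u(x)(s)=\chi_A(T^f_s(x,0))$. We have $\|S_tu(x)\|_Y\leq2$ for all $t$ and $x$, and
\begin{gather}
S_{f^{(m)}(x)}u(x)=u(x+m\alpha),\label{equiv}\\
\Delta_A(t)=\frac1c\int_\T\int_0^{f(x)}\big|S_tu(x)(s)-u(x)(s)\big|\,ds\,dx.\label{delta}
\end{gather}
For maps $y_n,y'_n:\T\to Y$ we write {\em $y_n\approx y'_n$ on $G_n$} if $\int_{G_n}\|y_n-y'_n\|_Y\,d\lambda\to0$. When no set is named, $G_n=\T$. The following facts will be used freely.
\begin{itemize}
\item The relation $\approx$ survives applying $S_{r_n(x)}$ to both sides, if the functions $r_n$ are uniformly bounded. If $r_n\to0$ in measure, then $S_{r_n}u\approx u$.
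\item If $\delta_n\to0$, then $u(\cdot+\delta_n)\approx u$, by continuity of translations in $L^1$.
\item A sequence $(t_n)$ is $A$--rigid if and only if $S_{t_n}u\approx u$.
\end{itemize}
In the last fact, sufficiency follows from \eqref{delta}. For necessity, invariance of $\mu$ shows that \eqref{delta} remains true with $\int_a^{a+f(x)}$ in place of $\int_0^{f(x)}$. Summing over $a\in(\min f)\Z$ with weights $e^{-|a|}$ bounds $\int\|S_tu-u\|_Y\,d\lambda$ by a constant times $\Delta_A(t)$.

\subsection{Fraction expansion and resonant integers}
Let $p_n/q_n$ be the convergents of $\alpha$ and put $\theta_n=q_n\alpha-p_n$. The signs of the $\theta_n$ alternate, $p_nq_{n-1}-p_{n-1}q_n=\pm1$ and $q_{n+2}\geq2q_n$. Moreover (see \cite{Kh}),
\begin{gather}
\frac1{2q_{n+1}}<|\theta_n|<\frac1{q_{n+1}},\qquad q_n|\theta_{n-1}|+q_{n-1}|\theta_n|=1,\label{cf}\\
\|j\alpha\|\geq|\theta_{n-1}|\quad\text{for }0<|j|<q_n.\label{best}
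\end{gather}

\begin{Prop}[Denjoy--Koksma inequality, see \cite{Her}]\label{DK}
Every $F:\T\to\R$ of bounded variation satisfies $\sup_x|F^{(q_n)}(x)-q_n\int F\,d\lambda|\leq\var F$ for all $n$.
\end{Prop}

In the rest of this subsection $\alpha\in\cd$. By \eqref{classD}, $\log a_n=o(n)$. Since $n=O(\log q_n)$, this gives
\begin{equation}\label{roth}
a_1+\ldots+a_{n+1}=q_n^{o(1)},\qquad q_{n+1}=q_n^{1+o(1)}.
\end{equation}
An integer $m\in[q_n,q_{n+1})$ is a sum of at most $a_1+\ldots+a_{n+1}$ denominators. So Proposition~\ref{DK} yields $\sup_x|f^{(m)}(x)-mc|\leq m^{o(1)}$, and therefore
\begin{equation}\label{dev}
\sup_x|m(t,x)-t/c|\leq t^{o(1)}\quad\text{as }t\to\infty.
\end{equation}

\begin{Definition}
A positive integer $M$ is {\em $\vep$--resonant} if $\|Mq_l\alpha\|\leq\vep$ for every $l$ with $q_l\geq M^\vep$. A sequence of integers $M_n\to\infty$ is {\em resonant} if, for each $\vep>0$, all but finitely many of its terms are $\vep$--resonant. The set $E_\alpha$ consists of the irrationals $\tau$ for which there are resonant sequences $(M_n)$ and $(M'_n)$ with
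\[|\tau|=M'_n/M_n+O(1/M_n).\]
\end{Definition}

\begin{Lemma}\label{lead}
If $(M_n)$ is resonant, then there are indices $l=l_n\to\infty$ and integers $b_n\geq1$ such that
\[M_n=b_nq_l+o(q_l),\qquad b_n=o(a_{l+1}).\]
In particular $a_{l+1}\to\infty$. Hence, if $\alpha$ has bounded partial quotients, there are no resonant sequences and $E_\alpha=\emptyset$.
\end{Lemma}
\begin{proof}
Let $l$ be the least index with $M_n|\theta_l|\leq1/2$. Then $M_n<q_{l+1}$, so $q_{l-1}\geq M_n^{1/2}$ for large $n$, by \eqref{roth}. Resonance gives $M_n|\theta_l|=\|M_nq_l\alpha\|\to0$ and $\|M_n\theta_{l-1}\|\to0$. As $M_n|\theta_{l-1}|>1/2$, we have $M_n|\theta_{l-1}|=b_n+o(1)$ with integers $b_n\geq1$. By \eqref{cf},
\[M_n=q_lM_n|\theta_{l-1}|+q_{l-1}M_n|\theta_l|=b_nq_l+o(q_l).\]
Finally, $M_n|\theta_l|\to0$ means that $M_n=o(q_{l+1})$, whence $b_n=o(a_{l+1})$.
\end{proof}

\begin{Lemma}\label{dim}
The set $E_\alpha$ has Hausdorff dimension zero.
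\end{Lemma}
\begin{proof}
We first count the $\vep$--resonant integers $M\leq X$, where $\vep\leq1/12$ and $X$ is large. Let $k$ be least with $q_k\geq X^\vep$, and let $n$ be least with $q_n>X$. For each such $M$, the point $M\alpha$ lies in $Z_k\cap\ldots\cap Z_n$, where $Z_l=\{\beta\in\T:\|q_l\beta\|\leq\vep\}$.

The set $Z_l$ consists of $q_l$ equally spaced arcs of length $2\vep/q_l$. Each of them meets at most
\[1+\lfloor2\vep(q_{l+1}/q_l+1)\rfloor\leq1+\lfloor6\vep a_{l+1}\rfloor\]
arcs of $Z_{l+1}$. The right hand side equals $1$ if $a_{l+1}<1/(6\vep)$, and is at most $a_{l+1}$ otherwise. By \eqref{cf} and \eqref{best}, an arc of $Z_n$ contains at most one point $M\alpha$ with $1\leq M\leq X$. The count is therefore at most
\[q_k\prod_{l\leq n,\ a_l\geq1/(6\vep)}a_l.\]
Here $q_k=X^{\vep+o(1)}$ and $n\leq2\log_2X+2$. By \eqref{classD}, given $\eta>0$ we can fix $\vep$ so that the count is at most $X^\eta$ for all large $X$.

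Fix $R>0$. Let $U_j$ be the union of the intervals of radius $2^{-j/2}$ centred at the ratios $M'/M$, where $M$ and $M'$ are $\vep$--resonant, $2^j\leq M<2^{j+1}$ and $M'\leq(R+1)2^{j+1}$. There are $O(2^{2\eta j})$ such intervals. If $\tau\in E_\alpha\cap[-R,R]$, then $|\tau|$ lies in infinitely many $U_j$. Hence $E_\alpha\cap[-R,R]$ has dimension at most $4\eta$, and $\eta$ and $R$ are arbitrary.
\end{proof}

\section{Mildly mixing flows over typical rotations}\label{secex}
In this section we apply Theorems~\ref{main} and~\ref{rigid}. Nothing here is used in their proofs. We need a variant of a classical fact on lacunary sequences (cf.\ \cite{Po}).

\begin{Lemma}\label{cantor}
For every irrational $\alpha$, the set $\{x\in(0,1):\inf_n\|q_nx\|>0\}$ has Hausdorff dimension one.
\end{Lemma}
\begin{proof}
Fix a large integer $R$ and start from $[0,1/R]$. At step $j\geq0$, cut each surviving interval, of length $R^{-j-1}$, into $R$ equal closed pieces. Discard the pieces that meet $\{x:\|qx\|<R^{-2}\}$ for some denominator $q\in[R^j,R^{j+1})$. There are at most $2\log_2R+2$ such denominators. For each of them the interval meets at most two components of this set, and each component meets at most three pieces. So at least $R'=R-12\log_2R-12$ pieces survive. The limit set has dimension at least $\log R'/\log R$, which tends to $1$ as $R\to\infty$.
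\end{proof}

\begin{Th}\label{typical}
Let $\alpha\in\cd$ have unbounded partial quotients, and let $0<\xi<1/2$ satisfy $\inf_n\|2q_n\xi\|>0$. Then for all $\tau>0$ outside a set of Hausdorff dimension zero, and for all $a>0$, the special flow under
\[f=a+\chi_{[0,\xi)}+\tau\chi_{[0,1-\xi)}\]
is mildly mixing.
\end{Th}
\begin{proof}
The mutual distances of $0$, $q_n\xi$ and $-q_n\xi$ in $\T$ are bounded below. So every limit of $(\bar\nu_n)$ has three atoms, of masses $-1-\tau$, $1$ and $\tau$. Since $\bar\nu_n$ is a projection of $\nu_n$, (Q1) holds. Condition (Q2) holds if $\tau$ is irrational. Finally, $\Theta(f)$ misses $E_\alpha$ unless one of $\tau^{\pm1}$, $(1+\tau)^{\pm1}$, $(1+1/\tau)^{\pm1}$ belongs to $E_\alpha$. This excludes a set of dimension zero, and Theorem~\ref{main} applies.
\end{proof}

Such $\xi$ exist by Lemma~\ref{cantor}. By Corollary~\ref{comm}, a roof with two values cannot work.

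\begin{Remark}
Some irrational $\tau$ must be excluded in Theorem~\ref{typical}. Fix $a$ and identify the phase space with $\T\times[0,1)$ through $(x,s)\mapsto(x,s/f(x))$. For fixed $t$, the map $T^f_t$ depends on $\tau$ continuously in measure. Rigidity means that $T^f_{t_n}$ tends to the identity in measure for some $t_n\to\infty$. Hence the parameters $\tau$ giving a rigid flow form a $G_\delta$ set. It contains the positive rationals by Theorem~\ref{rigid}, so it is residual. Thus (c)$\Rightarrow$(a) in Theorem~\ref{main} needs an exceptional set whenever $(a_n)$ is unbounded.
\end{Remark}

\begin{Example}
Let $a_n=3k$ if $n=2^k+1$ with $k\geq1$, and $a_n=3$ otherwise. Then the flow under $f=1+\chi_{[0,1/3)}+\sqrt2\,\chi_{[0,2/3)}$ is mildly mixing.

Indeed, $\alpha\in\cd$ and $(\log q_n)/n$ has a positive finite limit. Modulo $3$, $q_n$ equals $1$ for even $n$ and $0$ for odd $n$, which gives (Q1) and (Q2). It remains to check that $E_\alpha$ contains no quadratic irrational.

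Let $(M_n)$ be resonant and write $M_n=b_nq_l+R_n$ as in Lemma~\ref{lead}. For large $n$, the index $l$ is a power of $2$ and $b_n=O(\log l)$. Suppose that $|R_n|>q_l^{2/3}$ along a subsequence. For every $k$ we have
\[\|b_nq_lq_k\alpha\|\leq b_n\min(q_k|\theta_l|,q_l|\theta_k|)\leq b_nq_l|\theta_l|\to0,\]
so $(|R_n|)$ is resonant as well. As $R_n=o(q_l)$, Lemma~\ref{lead} attaches to it a power of $2$ smaller than $l$. Hence $|R_n|\leq q_{l/2+1}=q_l^{1/2+o(1)}$, a contradiction. Therefore $M_n=b_nq_l+O(q_l^{2/3})$.

Two resonant sequences of comparable size eventually have the same $l$. So each $\tau\in E_\alpha$ satisfies $|\tau|=b'_n/b_n+O(q_l^{-1/3})$ with $b_n=O(\log\log q_l)$. This is impossible for a quadratic irrational.
\end{Example}

\section{Rigidity and weak mixing under piecewise constant roof functions}
In this section $\alpha$ is an arbitrary irrational. We begin with three elementary facts.

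First, $f^{(q_n)}(x)-f^{(q_n)}(y)=\sum_id_iN_i$, where $N_i$ counts the $0\leq j<q_n$ with $\xi_i-j\alpha$ in the arc $(x,y]$. Proposition~\ref{DK} gives $|N_i-N_1|\leq4$. Since $\sum d_i=0$, we obtain, as in \cite{FLL},
\begin{equation}\label{V}
f^{(q_n)}(x)-f^{(q_n)}(y)\in V:=\Big\{\sum_{i=1}^pn_id_i:n_i\in\Z,\ |n_i|\leq4\Big\}.
\end{equation}
Second, $f(y+\delta)=f(y)$ unless $y$ is within $|\delta|$ of a discontinuity. Thus
\begin{equation}\label{cross}
\lambda\big\{x:f^{(m)}(x+\delta)\neq f^{(m)}(x)\text{ for some }|m|\leq M,\ |\delta|\leq\eta\big\}\leq4pM\eta.
\end{equation}
Third, with $\psi(x)=x-\lfloor x\rfloor-1/2$,
\begin{equation}\label{saw}
f=c+\sum_{i=1}^pd_i\psi(\cdot-\xi_i),\qquad\|\psi(\cdot+\delta)-\psi\|_{L^1}\leq2\|\delta\|.
\end{equation}

Along a subsequence on which all the points $(q_n\xi_i,q_{n-1}\xi_i)$ converge, we group the indices $i$ with a common limit into {\em clusters}. Condition (Q1) fails exactly when, along some such subsequence, the jumps in every cluster add up to zero.

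\begin{Remark}\label{P1}
Condition (P1) implies (Q1). Otherwise (P1), applied to a cluster, gives a number $\xi=(k+k'\alpha)/h\notin\Z+\Z\alpha$, with $k,k',h\in\Z$, such that $\|q_n\xi\|+\|q_{n-1}\xi\|\to0$ along a subsequence. Now $q_n\xi=(kq_n+k'p_n)/h+o(1)$. So for some $n$ the integer $h$ divides both $kq_n+k'p_n$ and $kq_{n-1}+k'p_{n-1}$. Then $h$ divides $k$ and $k'$, a contradiction. Since (P1) and (P2) give weak mixing \cite[Section 4]{FLL}, the flows of \cite{FLL} satisfy (c) of Theorem~\ref{main}.
\end{Remark}

The next lemma describes the flow at the scale of a large partial quotient.

\begin{Lemma}\label{cyl}
Let $l=l_n\to\infty$ be such that $a_{l+1}\to\infty$ and $q_l\xi_i\to\eta_i$ in $\T$ for each $i$. Put $g=\sum_id_i\psi(\cdot-\eta_i)$. This function is piecewise constant, and its jumps are the masses of the atoms of $\lim\bar\nu_l$. For a value $v$ of $g$ let
\[B_n(v)=\{x\in\T:g(q_lx)=v\}.\]
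There are numbers $h_n=cq_l+o(1)$ such that, for any integers $b_n=o(a_{l+1})$,
\[f^{(b_nq_l)}(x)=b_n(h_n+v),\qquad S_{b_n(h_n+v)}u(x)=u(x+b_n\theta_l)\]
for all $x\in B_n(v)$ outside a set of measure $o(1)$. In particular, for every $A$ we have $S_{b_n(h_n+v)}u\approx u$ on $B_n(v)$.
\end{Lemma}
\begin{proof}
We have $\sum_{0\leq j<q_l}\psi(x+jp_l/q_l)=\psi(q_lx)$. By \eqref{saw},
\[\|\psi^{(q_l)}-\psi(q_l\,\cdot)\|_{L^1}\leq q_l|\theta_l|\leq1/a_{l+1}.\]
Hence $F_n=f^{(q_l)}-cq_l-g(q_l\,\cdot)$ tends to $0$ in $L^1$. By \eqref{V}, the differences of values of $F_n$ lie in a finite set independent of $n$. So a small fixed neighbourhood of $0$ contains at most one value of $F_n$. Consequently, outside a set of measure $o(1)$, $F_n$ equals a constant $h_n-cq_l$, and this constant tends to $0$.

By \eqref{cross}, outside a set of measure at most $4p|b_n|/a_{l+1}$ we have $f^{(q_l)}(x+j\theta_l)=f^{(q_l)}(x)$ for all $|j|\leq|b_n|$. For such $x$, $f^{(b_nq_l)}(x)=b_nf^{(q_l)}(x)$. The remaining assertions follow from \eqref{equiv} and $b_n\theta_l\to0$.
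\end{proof}

\begin{Lemma}\label{fourier}
Assume (Q1) and (Q2). There is $C\in\N$ such that for every large $n$ some integer $j_n$ satisfies
\[1\leq j_n\leq Cq_n,\qquad\|j_n\alpha\|\leq C/q_{n+1},\qquad\big|\widehat{f^{(q_n)}}(j_n)\big|\geq1/C.\]
\end{Lemma}
\begin{proof}
Put $D(j)=\sum_id_ie(-j\xi_i)$. For $j\geq1$,
\[\big|\widehat{f^{(q_n)}}(j)\big|=\frac{|D(j)|\,|\sin\pi j\theta_n|}{2\pi j\,|\sin\pi j\alpha|}
\leq\var f\cdot\min\Big(\frac{q_n}{2\pi j},\frac{1}{4q_{n+1}\|j\alpha\|}\Big).\]
So the first two required bounds follow from the third after enlarging $C$. It suffices to show that every subsequence has a further subsequence on which $\max_{j\geq1}|\widehat{f^{(q_n)}}(j)|$ is bounded away from zero.

Let $k=k(n)$ be the largest index with $4pq_k\leq q_{n+1}$, so that $q_{k+1}>q_{n+1}/(4p)$. Consider $j=rq_k+r'q_{k-1}$, where $0\leq r,r'<p$ and $(r,r')\neq(0,0)$. Then $D(j)=\widehat{\nu_k}(r,r')$ and $j|\theta_n|\leq1/2$. Therefore
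\begin{equation}\label{lower}
\big|\widehat{f^{(q_n)}}(j)\big|\geq\frac{|\widehat{\nu_k}(r,r')|}{2\pi^2q_{n+1}\|j\alpha\|}.
\end{equation}
By Lagrange interpolation, a non--zero measure carried by at most $p$ points of $\T^2$ has a non--zero Fourier coefficient with index in $\{0,\ldots,p-1\}^2$. The analogous statement holds on $\T$. If the total mass is zero, this index is not zero.

Pass to a subsequence on which $\nu_k$ converges, and on which $a_{k+1}$ either is bounded or tends to infinity. In the first case, (Q1) provides a fixed $(r,r')$ for which the numerator in \eqref{lower} has a positive limit, and $\|j\alpha\|\leq2p/q_k=O(1/q_{k+1})$. In the second case, $\lim\bar\nu_k\neq0$ by (Q2). So there is such a pair with $r'=0$, and then $\|j\alpha\|\leq p/q_{k+1}$. In both cases the denominator in \eqref{lower} is bounded.
\end{proof}

A number $r$ is an eigenvalue of $T^f$ if and only if $\varphi\circ T=e(rf)\varphi$ for some measurable $\varphi$ of modulus one (see \cite{Kat}). In that case $e(rf^{(q_n)})\to1$ in measure.

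\begin{Prop}\label{wm}
Assume (Q1) and (Q2).
\begin{itemize}
\item[(i)] If $\alpha$ has unbounded partial quotients, then $T^f$ is weakly mixing.
\item[(ii)] If all the jumps lie in $\gamma\Z$, then $T^f$ is weakly mixing if and only if $f(0)/\gamma\notin\Q+\Q\alpha$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) Choose $(l_n)$ as in Lemma~\ref{cyl}. If $r$ is an eigenvalue, then $e(r(h_n+v))\to1$ for every value $v$ of $g$. Hence the product of $r$ with any jump of $g$ is an integer, and (Q2) forces $r=0$.

(ii) For $k\in\Z$ the function $e(kf/\gamma)$ is constant. So $k/\gamma$ is an eigenvalue if and only if $kf(0)/\gamma\in\Z+\Z\alpha$. It remains to show that each eigenvalue $r\neq0$ has a non--zero integer multiple of the form $k/\gamma$.

On $\T^2$, the functions $e(r(f^{(q_n)}(x)-f^{(q_n)}(y)))$ tend to $1$ in measure. By Lemma~\ref{fourier}, the uniformly bounded functions $f^{(q_n)}(x)-f^{(q_n)}(y)$ do not tend to $0$ in measure. By \eqref{V}, $rv\in\Z$ for some non--zero $v\in V\subset\gamma\Z$, as required.
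\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
{\em Case 1: (Q1) fails.} We work along a subsequence on which every cluster has zero sum. Let $i$ and $i'$ belong to one cluster, and let $\xi\in\R$ represent $\xi_i-\xi_{i'}$. Write $q_n\xi=k+\eta$ and $q_{n-1}\xi=k'+\eta'$, where $k,k'\in\Z$ and $\eta,\eta'\to0$. Choose integers $j,j'$ with
\[jp_n-j'q_n=k,\qquad jp_{n-1}-j'q_{n-1}=k',\]
and put $\delta=\xi-j\alpha+j'$. Then
\[j\theta_n+q_n\delta=\eta,\qquad j\theta_{n-1}+q_{n-1}\delta=\eta'.\]
This system for $(j,\delta)$ has determinant $\pm1$, so $j=o(q_n)$ and $\delta=o(1/q_n)$. By \eqref{commute} and \eqref{saw},
\[\|\psi^{(q_n)}(\cdot+\xi)-\psi^{(q_n)}\|_{L^1}\leq2q_n|\delta|+2|j||\theta_n|\to0.\]
Summing in \eqref{saw} cluster by cluster, we find that $r_n=cq_n-f^{(q_n)}\to0$ in $L^1$. The $r_n$ are uniformly bounded by Proposition~\ref{DK}. Hence, for every $A$,
\[S_{cq_n}u=S_{r_n}u(\cdot+\theta_n)\approx u.\]

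{\em Case 2: (Q2) fails.} Now Lemma~\ref{cyl} applies with a function $g$ whose jumps all lie in $\gamma\Z$ for some $\gamma>0$. Fix a value $v$ of $g$ and put $w_k=\lambda\{g=v-k\gamma\}$. Then $w_0>0$, and $\sum_{|k|\leq J}w_k=1$ for some $J\in\N$. Let $\Delta=\sum_{i\geq1}2^{-i}\Delta_{A_i}$, where $(A_i)$ is dense in the measure algebra. We must show that $\liminf_{t\to\infty}\Delta(t)=0$.

Fix $b\in\Z$. By Lemma~\ref{cyl}, $S_{b(h_n+v)}u\approx S_{bk\gamma}u$ on $B_n(v-k\gamma)$. The indicators of these sets tend to the constant $w_k$ weakly$^*$ in $L^\infty(\T)$. So \eqref{delta} gives
\begin{equation}\label{limit}
\lim_{n\to\infty}\Delta(b(h_n+v))=\sum_{0<|k|\leq J}w_k\Delta(bk\gamma).
\end{equation}
(Limits of this kind are iterated for three--interval exchanges in \cite{Ch-Es}.)

We prove the following by induction on $r\geq0$: for all $\vep>0$ and $K\in\N$ there are arbitrarily large $t$ such that
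\[\Delta(jt)\leq(1-w_0)^r+\vep\quad\text{for all integers }|j|\leq K.\]
For $r=0$ this holds because $\Delta\leq1$. Assume it for $r$, and fix $\vep$ and $K$. Choose $Q\in\N$ such that $\Delta(s)\leq\vep$ whenever $|s|\leq KJ\gamma/Q$. Take $t\geq2\gamma$ given by the induction hypothesis for $\vep$ and $KJQ$. By Dirichlet's theorem there are integers $1\leq m\leq Q$ and $b\geq1$ with $|mt-b\gamma|\leq\gamma/Q$. Then
\[\Delta(jb\gamma)\leq\Delta(jmt)+\vep\leq(1-w_0)^r+2\vep\quad\text{for }|j|\leq KJ.\]
Put $t'_n=b(h_n+v)$, so that $t'_n\to\infty$. By \eqref{limit} with $jb$ in place of $b$, for large $n$ we have $\Delta(jt'_n)\leq(1-w_0)^{r+1}+3\vep$ for all $|j|\leq K$. This completes the induction. Letting $r\to\infty$ proves rigidity.

{\em Case 3: $\limsup q_{n+1}/q_n^{\,p}=\infty$.} Apply Lemma~\ref{cyl} along a sequence with $a_{l+1}/q_l^{p-1}\to\infty$. Let $v_1,\ldots,v_r$ be the values of $g$, so $r\leq p$. Choose integers $Q_n$ with $Q_n/q_l\to\infty$ and $Q_n^{p-1}=o(a_{l+1})$. Dirichlet's theorem on simultaneous approximation gives integers $1\leq b_n\leq Q_n^{p-1}$ with
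\[\Big\|b_n\frac{h_n+v_1}{h_n+v_k}\Big\|\leq\frac1{Q_n},\qquad k=2,\ldots,r.\]
Put $t_n=b_n(h_n+v_1)$, so that $t_n\to\infty$. For each $k$ we have $t_n=b_{n,k}(h_n+v_k)+o(1)$ with integers $b_{n,k}=o(a_{l+1})$. By Lemma~\ref{cyl}, for every $A$ we have $S_{t_n}u\approx u$ on each $B_n(v_k)$, hence on $\T$.
\end{proof}

\section{Shearing of nearby orbits}
In this section we show that the rigid sequences of an aperiodic set are resonant after rescaling. The first lemma takes the place of Ratner's property.

\begin{Lemma}\label{shear}
Let $(t_n)$ be any real sequence, let $\delta_n\to0$ and let $\rho\in\R$. Put
\[G_n=\big\{x\in\T:f^{(m)}(x+\delta_n)-f^{(m)}(x)=\rho\ \text{ for }m=m(t_n,x)\big\}.\]
\begin{itemize}
\item[(i)] For every $A$ we have $S_{t_n}u(\cdot+\delta_n)\approx S_{t_n-\rho}u$ on $G_n$.
\item[(ii)] If $A$ is aperiodic, $(t_n)$ is $A$--rigid and $\rho\neq0$, then $\lambda(G_n)\to0$.
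\end{itemize}
\end{Lemma}
\begin{proof}
(i) With $m=m(t_n,x)$, put $z_n(x)=x+m\alpha$ and $r_n(x)=t_n-f^{(m)}(x)\in[0,\max f)$. For $x\in G_n$, \eqref{equiv} gives
\[S_{t_n}u(x+\delta_n)=S_{r_n(x)-\rho}\,u(z_n(x)+\delta_n),\qquad S_{t_n-\rho}u(x)=S_{r_n(x)-\rho}\,u(z_n(x)).\]
If $z_n(x)=z$, then $x=z-m\alpha$ with $t_n-f(z)<f^{(m)}(z-m\alpha)\leq t_n$. The middle term grows by at least $\min f$ when $m$ grows by one. So $z$ has at most $K=1+\max f/\min f$ preimages. Since $z_n$ is a piecewise translation, $(z_n)_*\lambda\leq K\lambda$. Hence $u(z_n+\delta_n)\approx u(z_n)$, and (i) follows.

(ii) By rigidity and (i), on $G_n$ we have
\[u\approx u(\cdot+\delta_n)\approx S_{t_n}u(\cdot+\delta_n)\approx S_{-\rho}S_{t_n}u\approx S_{-\rho}u.\]
Thus $\int_{G_n}\|S_{-\rho}u-u\|_Y\,d\lambda\to0$. The zero set of the integrand is $T$--invariant by \eqref{equiv}. It does not have full measure, by \eqref{delta} and aperiodicity. So the integrand is positive almost everywhere, and $\lambda(G_n)\to0$.
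\end{proof}

From now on we assume that $\alpha\in\cd$ and that (Q1) and (Q2) hold. Let $C$ and $(j_k)$ be as in Lemma~\ref{fourier}, and put $N=(4C^4)!$.

\begin{Lemma}\label{lattice}
For every large $l$ there are indices $k,k'$ with $q_{k+1},q_{k'+1}\geq q_l/C$ such that
\[\|Nq_l\beta\|\leq4C^4N\big(\|j_k\beta\|+\|j_{k'}\beta\|\big)\quad\text{for all }\beta\in\T.\]
\end{Lemma}
\begin{proof}
Let $k$ be the largest index with $Cq_k<q_l$, and let $k'$ be the least index with $q_{k'+1}\geq2Cq_l$. Then
\[j_k<q_l,\quad\|j_k\alpha\|\leq\frac{C^2}{q_l},\qquad j_{k'}\leq2C^2q_l,\quad\|j_{k'}\alpha\|\leq\frac1{2q_l}<|\theta_{l-1}|.\]
By \eqref{best}, $j_{k'}\geq q_l>j_k$ and $\|j_{k'}\alpha\|<\|j_k\alpha\|$.

For $j\in\Z$ let $W(j)=(j,j\alpha-j')$, where $j'$ is the integer nearest to $j\alpha$. The two inequalities just obtained show that $W(j_k)$ and $W(j_{k'})$ are not parallel. These vectors and $W(q_l)$ lie in the box $[0,2C^2q_l]\times[-C^2/q_l,C^2/q_l]$. So the determinant of any two of them is an integer of modulus at most $4C^4$. By Cramer's rule, $n_0q_l=n_1j_k+n_2j_{k'}$ with integers $|n_i|\leq4C^4$ and $n_0\neq0$. Since $n_0$ divides $N$, the lemma follows.
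\end{proof}

\begin{Prop}\label{res}
Let $A$ be aperiodic and let $t_n\to\infty$ be $A$--rigid. Then the sequence $(N\lfloor t_n/c\rfloor)$ is resonant.
\end{Prop}
\begin{proof}
Put $m_n=\lfloor t_n/c\rfloor$ and fix $\vep>0$. By Lemma~\ref{lattice} with $\beta=m_n\alpha$, it suffices to prove that $\|j_km_n\alpha\|\to0$ for every choice of indices $k=k_n$ with $q_{k+1}\geq m_n^\vep/C$.

By \eqref{commute} and \eqref{V}, for $m=m(t_n,x)$ we have
\[f^{(m)}(x+\theta_k)-f^{(m)}(x)=f^{(q_k)}(x+m\alpha)-f^{(q_k)}(x)\in V.\]
Apply Lemma~\ref{shear}(ii) with $\delta_n=\theta_k$ to each of the finitely many $\rho\in V\setminus\{0\}$. It shows that
\[f^{(q_k)}(x+m(t_n,x)\alpha)=f^{(q_k)}(x)\]
outside a set of measure $o(1)$.

Next we replace $m(t_n,x)$ by $m_n$. Let $L_n=\sup_x|m(t_n,x)-m_n|$. By \eqref{dev}, $L_n/q_{k+1}\to0$. By \eqref{commute} and \eqref{cross}, for $y$ outside a set of measure at most $4pL_n/q_{k+1}$ we have $f^{(q_k)}(y+j\alpha)=f^{(q_k)}(y)$ for all $|j|\leq L_n$. Taking $y=x+m_n\alpha$, we see that the function
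\[f^{(q_k)}(\cdot+m_n\alpha)-f^{(q_k)}\]
vanishes outside a set of measure $o(1)$. Its values lie in $V$, so it tends to $0$ in $L^1$. By Lemma~\ref{fourier}, its Fourier coefficient at $j_k$ has modulus at least $|e(j_km_n\alpha)-1|/C$. Hence $\|j_km_n\alpha\|\to0$.
\end{proof}

\section{Mild mixing}\label{secmm}
For bounded partial quotients, Proposition~\ref{res} and Lemma~\ref{lead} already show that an aperiodic set has no rigid sequence tending to infinity. For the other $\alpha\in\cd$ we need one more step, which derives new rigid sequences from a given one.

\begin{Lemma}\label{spread}
In the setting of Lemma~\ref{cyl}, suppose that $s_n=o(q_l)$ and that $S_{s_n}u\approx u$ on $B_n(v)$ for some value $v$ of $g$. Then $(s_n)$ is $A$--rigid.
\end{Lemma}
\begin{proof}
Choose $K\in\N$ such that $\{g=v\}$ contains a closed arc of length $1/K$. The sets $B_n(v)+j/(Kq_l)$, $0\leq j<K$, cover $\T$. Fix $j$ and put $\delta_n=j/(Kq_l)$. We have $\sup_x|m(s_n,x)|=o(q_l)$. So by \eqref{cross}, the set $G_n$ of Lemma~\ref{shear}, formed with the times $s_n$ and $\rho=0$, has measure tending to $1$. Hence $S_{s_n}u(\cdot+\delta_n)\approx S_{s_n}u$ on $\T$. As also $u(\cdot+\delta_n)\approx u$, we get $S_{s_n}u\approx u$ on $B_n(v)+\delta_n$. This holds for each $j$, so $S_{s_n}u\approx u$ on $\T$.
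\end{proof}

\begin{Lemma}\label{descent}
Assume that $\alpha\in\cd$ and that (Q1) and (Q2) hold. If an aperiodic set $A$ has an $A$--rigid sequence $t_n\to\infty$, then $\Theta(f)\cap E_\alpha\neq\emptyset$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{res} and Lemma~\ref{lead}, there are $l=l_n\to\infty$ and integers $b_n$ with
\[Nt_n=cb_nq_l+o(q_l),\qquad1\leq b_n=o(a_{l+1}).\]
Pass to a subsequence to which Lemma~\ref{cyl} applies. For a value $v$ of $g$ put
\[s_n(v)=Nt_n-b_n(h_n+v).\]
We have $h_n+v=cq_l+O(1)$, and $b_n=o(q_l)$ by \eqref{roth}. Hence $s_n(v)=o(q_l)$. Lemma~\ref{cyl}, applied to $-b_n$, gives
\[S_{s_n(v)}u(x)=S_{Nt_n}u(x-b_n\theta_l)\]
for $x\in B_n(v)$ outside a set of measure $o(1)$. Since $(Nt_n)$ is $A$--rigid,
\[S_{Nt_n}u(\cdot-b_n\theta_l)\approx u(\cdot-b_n\theta_l)\approx u.\]
So $S_{s_n(v)}u\approx u$ on $B_n(v)$, and $(s_n(v))$ is $A$--rigid by Lemma~\ref{spread}. Taking differences, we find that $(b_n(v-v'))$ is $A$--rigid for any two values $v,v'$ of $g$.

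By (Q2), $g$ has jumps $\gamma,\gamma'$ such that $\tau=\gamma'/\gamma$ is irrational. Each of them is a sum of some of the $d_i$, so $\tau\in\Theta(f)$. Each is also a difference of two values of $g$, so $(b_n|\gamma|)$ and $(b_n|\gamma'|)$ are $A$--rigid. Moreover $b_n\to\infty$, since otherwise $\Delta_A(b\gamma)=0$ for some integer $b\geq1$, contrary to aperiodicity. By Proposition~\ref{res} again, the sequences
\[M_n=N\lfloor b_n|\gamma|/c\rfloor,\qquad M'_n=N\lfloor b_n|\gamma'|/c\rfloor\]
are resonant. As $|\tau|=M'_n/M_n+O(1/M_n)$, we conclude that $\tau\in E_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $E_\alpha$ has the stated size by Lemmas~\ref{lead} and~\ref{dim}. The implication (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) follows from Theorem~\ref{rigid}.

Assume (c) and let $0<\mu(A)<1$. By weak mixing, $A$ is aperiodic. Since $\Theta(f)\cap E_\alpha=\emptyset$, Lemma~\ref{descent} shows that no $A$--rigid sequence tends to infinity. This proves (a). The last assertion of the theorem is Proposition~\ref{wm}(i).
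\end{proof}

\begin{proof}[Proof of Corollary~\ref{comm}]
All atoms of all limits of $(\bar\nu_n)$ have masses in $\gamma\Z$. So, by compactness, (Q2) holds if and only if $(a_n)$ is bounded. If $T^f$ is mildly mixing, then (Q1) and (Q2) hold by Theorem~\ref{rigid}, and $f(0)/\gamma\notin\Q+\Q\alpha$ by Proposition~\ref{wm}(ii). Conversely, under the three stated conditions, $T^f$ is weakly mixing by Proposition~\ref{wm}(ii), and Theorem~\ref{main} applies with $E_\alpha=\emptyset$.
\end{proof}

\end{document}
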